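\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Abar}{{\overline{\mathbf{A}}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\Vbar}{{\overline{V}}}
\newcommand{\Rbar}{{\overline{R}}}
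\newcommand{\Shat}{{\widehat{S}}}

\title{Open descent and idele classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wei's descent theorem for torsors under tori over
open varieties. The torsor, its twist and the adelic point on it are all
obtained, by Tate--Nakayama duality, from one homomorphism to the idele class
group.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a number field with algebraic closure $\kbar$. Descent studies the
points of a smooth geometrically integral $k$-variety $X$ by lifting them to
torsors over $X$. For groups of multiplicative type, and when
$\kbar[X]^\times=\kbar^\times$, Colliot-Th\'el\`ene and Sansuc (\cite{CTS87})
and Skorobogatov (\cite{Sko99}) showed that the lifting of adelic points is
governed by $\Br_1(X)=\ker[\Br(X)\to\Br(\Xbar)]$. Harari and Skorobogatov
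(\cite{HS13}) removed the hypothesis on $\kbar[X]^\times$ by introducing the
\emph{extended type} of a torsor. For strong approximation one also wants the
lifted point to satisfy the Brauer--Manin condition on the torsor. Wei
(\cite{Wei16}) proved that this can be achieved for torsors under tori.

Wei starts from the lift given by \cite{HS13} and corrects it twice, first by a
twist found through Poitou--Tate duality and then by a translation found
through \cite[Theorem 2]{Har08}. Cao, Demarche and Xu
(\cite[Theorem 4.1]{CDX19}) gave a second proof. They treat quasi-trivial tori
first, and reach the general case by a coflasque resolution and strong
approximation for tori. Cao (\cite[Th\'eor\`eme 5.9]{Cao18}) extended their
method to connected linear groups. Both proofs use Sansuc's exact sequence for
the Brauer group of a torsor (\cite{San81}), the Brauer group of a product, and
a comparison between the Brauer groups of the twists.

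In section 1, we prove the theorem without any of these tools, and without the
descent theorem of \cite{HS13}.

\begin{theorem}[{\cite[Theorem 0.1]{Wei16}}]\label{thm:main}
Let $X$ be a smooth geometrically integral variety over a number field $k$, let
$S$ be a $k$-torus, and let $\chi:\Shat\to KD'(X)$ be a morphism in the derived
category of Galois modules. Then
$$X(\A_k)^{\Br_1(X)}=\bigcup_{f:Y\to X}f\bigl(Y(\A_k)^{\Br_1(Y)}\bigr),$$
where $f$ runs over the $S$-torsors of extended type $\chi$.
\end{theorem}

No torsor of extended type $\chi$ is assumed to exist. The idea is to evaluate
rational functions at an adelic point $x$ in such a way that the values are
ideles. This gives a homomorphism from $\kbar(X)^\times/\kbar^\times$ to the
idele class group, and the map it induces on $H^2$ computes the Brauer--Manin
pairing. An equivariant extension of this homomorphism to the semi-invariant
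functions on a torsor $Y$ yields a twist of $Y$ together with a lift of $x$.
Tate--Nakayama duality provides an extension with the required effect on $H^2$.

Semi-invariant functions are used to describe torsors in \cite[\S1.4]{CTS87}
and \cite[\S2]{HS13}. Equivariant retractions of a function field onto its
constants come from the theory of the elementary obstruction
(\cite[\S2.2]{CTS87}), and are related to the Brauer--Manin pairing in
\cite[\S2.3]{BCS08} and \cite[\S3]{HSz08}. Our contribution is to use an idelic
version of these retractions, which turns descent into the problem of extending
a homomorphism.

In section 2, we recover the strong approximation criterion on which the
applications in \cite{Wei16} are based, and the descent formula of \cite{CDX19}
for the full Brauer group.

\section{The proof of Theorem \ref{thm:main}}

We first fix notation and state the results that we quote. Then we give four
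lemmas.

Put $\Gamma=\Gal(\kbar/k)$. All $\Gamma$-modules are discrete, and a
\emph{lattice} is one which is free of finite rank over $\Z$. For an abelian
group $N$, put $N^*=\Hom(N,\Q/\Z)$. Let
$$\Abar=\A_k\otimes_k\kbar=\varinjlim_K\A_K,\qquad I=\Abar^\times,\qquad
C=I/\kbar^\times,$$
where $K$ runs over the finite extensions of $k$ in $\kbar$. An adelic point of
a $k$-variety $V$ is the same as a $k$-morphism $\Spec\A_k\to V$
(\cite[\S3]{Con12}). We use the same letter for its base change
$\Spec\Abar\to\Vbar=V\times_k\kbar$.

\smallskip
(A) \emph{Class field theory} (\cite{Tat67}). The projections
$I\to(k_v\otimes_k\kbar)^\times$ identify $H^2(k,I)$ with $\bigoplus_v\Br(k_v)$,
and the map from this group to $H^2(k,C)=\Q/\Z$ is $\sum_v\inv_v$. One has
$H^3(k,\kbar^\times)=0$. For each number field $K$, the Artin map
$\A_K^\times/K^\times\to\Gal(K^{\rm ab}/K)$ is surjective.

\smallskip
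(B) \emph{Tate--Nakayama duality} (\cite[Theorem I.1.8(a)]{Mil06}). For every
$\Gamma$-module $M$, the Yoneda product with values in $H^2(k,C)$ defines maps
$$\alpha^0:\Hom_\Gamma(M,C)\to H^2(k,M)^*,\qquad
\alpha^1:\Ext^1_\Gamma(M,C)\to H^1(k,M)^*.$$
Thus $\alpha^0(u)$ is the map induced by $u$ on $H^2$. If $M$ is a lattice, then
$\alpha^1$ is bijective.

\smallskip
(C) \emph{The algebraic Brauer group} (\cite[Lemme 14]{CTS77}; see also
\cite[Lemma 2.1]{HSz08}). If $V$ is smooth and geometrically integral,
restriction to the generic point gives an identification
$$\Br_1(V)=\ker\bigl[\dv_*:H^2(k,\kbar(V)^\times)\to H^2(k,\Div\Vbar)\bigr].$$

\smallskip
(D) \emph{The definition of the extended type}
(\cite[Proposition 1.1 and Definition 1.2]{HS13}). Consider the complexes, in
degrees $-1$ and $0$,
$$KD(X)=[\kbar(X)^\times\to\Div\Xbar],\qquad
KD'(X)=[\kbar(X)^\times/\kbar^\times\to\Div\Xbar].$$
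The group $H^1(X,S)$ is the group of morphisms $\Shat\to KD(X)$ in the derived
category. The extended type of a torsor is the composite of the corresponding
morphism with $KD(X)\to KD'(X)$. Two torsors have the same extended type if and
only if they are twists of each other by an element of $H^1(k,S)$.

\begin{lemma}\label{lem:extend}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $\Gamma$-modules, with
$M''$ a lattice. Let $u\in\Hom_\Gamma(M',C)$, and let $\psi\in H^2(k,M)^*$ have
image $\alpha^0(u)$ in $H^2(k,M')^*$. Then $u$ has an extension
$w\in\Hom_\Gamma(M,C)$ with $\alpha^0(w)=\psi$.
\end{lemma}

\begin{proof}
The maps $\alpha^0$ and $\alpha^1$ give a diagram with exact rows, commutative
up to sign:
{\small
$$\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
\Hom_\Gamma(M'',C)&\to&\Hom_\Gamma(M,C)&\to&\Hom_\Gamma(M',C)&\to&
\Ext^1_\Gamma(M'',C)&\to&\Ext^1_\Gamma(M,C)\\[2pt]
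\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\[2pt]
H^2(k,M'')^*&\to&H^2(k,M)^*&\to&H^2(k,M')^*&\to&H^1(k,M'')^*&\to&H^1(k,M)^*.
\end{array}$$
}

We first recall why $\alpha^0$ is surjective for every lattice. For
$\Z[\Gal(K/k)]$, with $K/k$ finite Galois, Shapiro's lemma identifies $\alpha^0$
with the Artin map of $K$ (\cite[Lemma I.1.7]{Mil06}), which is surjective. Any
lattice embeds into some $\Z[\Gal(K/k)]^n$ with torsion-free quotient. Apply (B)
and the four lemma to the last four columns of the diagram attached to this
embedding.

So for the given sequence the first vertical map is surjective, and the fourth
is injective by (B). Since $\alpha^0(u)$ comes from $\psi$, the image of $u$ in
$\Ext^1_\Gamma(M'',C)$ is zero, and $u$ has an extension $w_0$. The difference
$\psi-\alpha^0(w_0)$ comes from $H^2(k,M'')^*$, so we can remove it by
multiplying $w_0$ by an element of $\Hom_\Gamma(M'',C)$.
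\end{proof}

Let $V$ be a smooth geometrically integral $k$-variety and $z\in V(\A_k)$. For
$D\in\Div\Vbar$, let $L_D$ be the invertible $\Abar$-module
$z^*\OO_\Vbar(-D)$. We have $L_D\otimes L_{D'}=L_{D+D'}$, and each
$\gamma\in\Gamma$ maps $L_D$ semilinearly to $L_{\gamma D}$. A \emph{frame} at
$z$ is a family of generators $e_D\in L_D$ such that
$e_D\otimes e_{D'}=e_{D+D'}$ and $\gamma e_D=e_{\gamma D}$.

\begin{lemma}\label{lem:frame}
One has $\Pic(\Abar)=0$. Frames at $z$ exist, and they can be chosen
independently on the different $\Gamma$-orbits of prime divisors.
\end{lemma}

\begin{proof}
An invertible $\A_K$-module is the image of an idempotent adelic matrix. It is
therefore a restricted product of lines over the fields $K_v$, with respect to
free modules of rank one over almost all of their rings of integers. Choosing a
generator at each place, we see that it is free. So $\Pic(\A_K)=0$, and in the
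limit $\Pic(\Abar)=0$.

Take one prime divisor $D$ in each orbit, and let $\Gal(\kbar/K)$ be its
stabilizer. Then $L_D$ comes from an invertible $\A_K$-module, so it has a
generator $e_D$ fixed by this stabilizer. Put $e_{\gamma D}=\gamma e_D$ and
extend multiplicatively to all divisors.
\end{proof}

Fix a frame at $z$. A function $g\in\kbar(V)^\times$ generates the sheaf
$\OO_\Vbar(-\dv g)$. Its pull-back $z^*g$, as a section of this sheaf, therefore
generates $L_{\dv g}$, even if some $z_v$ is a zero or a pole of $g$. The formula
$$z^*g=u(g)\,e_{\dv g}$$
defines a $\Gamma$-homomorphism $u:\kbar(V)^\times\to I$ which is the identity on
$\kbar^\times$. We call it the \emph{evaluation map} of the frame.

\begin{lemma}\label{lem:eval}
For $b\in\Br_1(V)$, one has $u_*b=(b(z_v))_v$ in
$H^2(k,I)=\bigoplus_v\Br(k_v)$.
\end{lemma}

\begin{proof}
Fix $v$. Let $R$ be the local ring of $V$ at the image of $z_v$, and put
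$\Rbar=R\otimes_k\kbar$. This is a filtered union of semilocal rings, so
$\Pic(\Rbar)=0$. By the Hochschild--Serre spectral sequence, $b|_R$ comes from a
class $\beta\in H^2(k,\Rbar^\times)$. By functoriality, the inclusion
$\Rbar^\times\subset\kbar(V)^\times$ sends $\beta$ to $b$, and the map
$\Rbar^\times\to(k_v\otimes_k\kbar)^\times$, $g\mapsto g(z_v)$, sends $\beta$ to
$b(z_v)$.

Let $\Delta\subset\Div\Vbar$ be spanned by the prime divisors which do not meet
$\Spec\Rbar$. For $D\in\Delta$ we have $\OO(-D)=\OO$ on $\Spec\Rbar$. So the
$v$-components of the $e_D$ define a $\Gamma$-homomorphism
$\varepsilon:\Delta\to(k_v\otimes_k\kbar)^\times$. For $g\in\Rbar^\times$ we have
$\dv g\in\Delta$ and $g(z_v)=u(g)_v\,\varepsilon(\dv g)$. Hence
$$b(z_v)=(u_*b)_v+\varepsilon_*(\dv_*\beta).$$
The class $\dv_*\beta\in H^2(k,\Delta)$ is zero, because $\dv_*b=0$ and the
$\Gamma$-module $\Delta$ is a direct summand of $\Div\Vbar$.
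\end{proof}

Let $f:Y\to X$ be an $S$-torsor. Over $\kbar$ the torus is $\G_m^n$, so $\Xbar$
is covered by Zariski open sets $U$ over which $\Ybar$ is $U\times\G_m^n$. In
particular $Y$ is smooth and geometrically integral, and
\begin{equation}\label{eq:div}
\Div\Ybar=\Div\Xbar\oplus\Div\Ybar_\eta
\end{equation}
as $\Gamma$-modules, where $\Ybar_\eta$ is the generic fibre of $\Ybar\to\Xbar$
and $\Div\Xbar$ is embedded by $f^*$. Let $E\subset\kbar(Y)^\times$ be the group
of invertible functions on $\Ybar_\eta$. Taking divisors gives a map
$\dv:E\to\Div\Xbar$ which extends the usual one on $\kbar(X)^\times$.

For a continuous cocycle $\sigma:\Gamma\to S(\kbar)$, the twist $Y^\sigma$ is
obtained by descending $\Ybar$ along the action
$y\mapsto\sigma_\gamma\cdot\gamma y$ of $\Gamma$.

\begin{lemma}\label{lem:E}
{\rm i)} Each $g\in E$ satisfies $g(sy)=m_g(s)g(y)$ for a unique $m_g\in\Shat$,
and $g\mapsto m_g$ gives an exact sequence of $\Gamma$-modules
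$$1\to\kbar(X)^\times\to E\to\Shat\to0.$$

{\rm ii)} The $\Gamma$-module $E/\kbar^\times$ and its map to $\Div\Xbar$ do not
change when $Y$ is twisted.

{\rm iii)} Each $b\in\Br_1(Y)$ is the image of a class $\beta\in H^2(k,E)$ with
$\dv_*\beta=0$ in $H^2(k,\Div\Xbar)$.
\end{lemma}

\begin{proof}
The coordinate ring of $\Ybar_\eta$ is a Laurent polynomial ring over
$\kbar(X)$. Its units are the monomials $h\cdot m$ with $h\in\kbar(X)^\times$ and
$m\in\Shat$, which gives i). By i), twisting multiplies $\gamma g$ by the
constant $m_{\gamma g}(\sigma_\gamma)^{-1}$, which gives ii). The same ring is
factorial, so the sequence
$$1\to E\to\kbar(Y)^\times\to\Div\Ybar_\eta\to0$$
is exact. By (C), both components of $\dv_*b$ with respect to \eqref{eq:div}
vanish. The vanishing of the second shows that $b$ comes from some
$\beta\in H^2(k,E)$, and the first is $\dv_*\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
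The inclusion $\supset$ follows from the functoriality of the Brauer--Manin
pairing. Conversely, let $x\in X(\A_k)^{\Br_1(X)}$. Choose a frame $(e_D)$ at $x$,
with evaluation map $u$. Put $F=\kbar(X)^\times/\kbar^\times$. A bar will denote
the map induced modulo $\kbar^\times$, as in $\bar u:F\to C$.

Since $H^3(k,\kbar^\times)=0$, a class in $H^2(k,F)$ killed by $\dv_*$ comes from
$\Br_1(X)$, by (C). By Lemma \ref{lem:eval} and the hypothesis on $x$, it is
killed by $\alpha^0(\bar u)$. As $\Q/\Z$ is divisible, there is
$\theta\in H^2(k,\Div\Xbar)^*$ such that
\begin{equation}\label{eq:theta}
\alpha^0(\bar u)=\theta\circ\dv_*.
\end{equation}

\emph{Step 1: the torsor.}
The map $u$, placed in degree $-1$, gives a morphism of exact sequences of
complexes
$$\begin{array}{ccccccccc}
0&\to&\kbar^\times[1]&\to&KD(X)&\to&KD'(X)&\to&0\\[2pt]
&&\|&&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle\bar u}&&\\[2pt]
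0&\to&\kbar^\times[1]&\to&I[1]&\to&C[1]&\to&0.
\end{array}$$
Consider $\bar u\circ\chi\in\Ext^1_\Gamma(\Shat,C)$. Its image under $\alpha^1$ is
the composite
$$H^1(k,\Shat)\xrightarrow{\chi_*}H^1(k,KD'(X))\longrightarrow H^2(k,F)
\xrightarrow{\alpha^0(\bar u)}\Q/\Z.$$
This is zero by \eqref{eq:theta}, because the middle arrow lands in the kernel of
$\dv_*$. By (B), $\bar u\circ\chi=0$. The diagram shows that the connecting
morphism $KD'(X)\to\kbar^\times[2]$ factors through $\bar u$, so $\chi$ lifts to
$KD(X)$. By (D), there is a torsor $f:Y\to X$ of extended type $\chi$.

\smallskip
\emph{Step 2: the twist and the point.}
Apply Lemma \ref{lem:extend} to the sequence
$1\to F\to E/\kbar^\times\to\Shat\to0$ of Lemma \ref{lem:E} i). By
\eqref{eq:theta}, we can extend $\bar u$ to a $\Gamma$-homomorphism
\begin{equation}\label{eq:w}
w:E/\kbar^\times\to C\qquad\text{with}\qquad\alpha^0(w)=\theta\circ\dv_*.
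\end{equation}

Let $Y_x$ be the set of points of $Y(\Abar)$ above $x$. It is non-empty since
$\Pic(\Abar)=0$, and $S(\Abar)=\Hom(\Shat,I)$ acts simply transitively on it. A
function $g\in E$ generates $f^*\OO_\Xbar(-\dv g)$. So for $y\in Y_x$ the section
$y^*g$ generates $x^*\OO_\Xbar(-\dv g)$, and the formula
$$y^*g=u_y(g)\,e_{\dv g}$$
defines a group homomorphism $u_y:E\to I$ extending $u$. For $s\in S(\Abar)$ and
$\gamma\in\Gamma$ we have
\begin{equation}\label{eq:rules}
u_{sy}(g)=m_g(s)\,u_y(g),\qquad u_{\gamma y}(\gamma g)=\gamma\bigl(u_y(g)\bigr).
\end{equation}
The first formula holds because, on a chart $U\times\G_m^n$, the section $g$ is
the product of $m_g$ and a generator of $\OO_U(-\dv g)$. The second holds because
the frame is equivariant.

Consider the set $Z=\{y\in Y_x:\bar u_y=w\}$. For any $y_0\in Y_x$, the quotient
$w/\bar u_{y_0}$ is trivial on $F$, so it is an element of $\Hom(\Shat,C)$. This
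group is $S(\Abar)/S(\kbar)$, because $\Shat$ is free. Hence the first formula in
\eqref{eq:rules} shows that $Z$ is exactly one orbit of $S(\kbar)$. The second
formula and the equivariance of $w$ show that $Z$ is stable under $\Gamma$.

Choose $y\in Z$ and define $\sigma_\gamma\in S(\kbar)$ by
$y=\sigma_\gamma\cdot\gamma y$. Then $\sigma$ is a cocycle, and it is continuous
because $y$ is defined over some $\A_K$. The twisted action fixes $y$, so $y$ is a
point of $Y^\sigma(\A_k)$ above $x$. Replace $Y$ by $Y^\sigma$. This changes
neither the extended type nor the map $u_y$, and \eqref{eq:w} still holds by Lemma
\ref{lem:E} ii).

\smallskip
\emph{Step 3: orthogonality.}
By Lemma \ref{lem:frame} and \eqref{eq:div}, the generators $e_D$ for
$D\in\Div\Xbar$ can be completed to a frame at $y\in Y(\A_k)$. Its evaluation map
restricts to $u_y$ on $E$. Let $b\in\Br_1(Y)$, choose $\beta$ as in Lemma
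\ref{lem:E} iii), and let $\bar\beta$ be its image in $H^2(k,E/\kbar^\times)$.
Lemma \ref{lem:eval} gives $(b(y_v))_v=(u_y)_*\beta$. Therefore
$$\sum_v\inv_v b(y_v)=\alpha^0(\bar u_y)(\bar\beta)=\alpha^0(w)(\bar\beta)
=\theta(\dv_*\beta)=0.$$
So $y\in Y(\A_k)^{\Br_1(Y)}$ and $f(y)=x$.
\end{proof}

\section{Applications}

We record two known consequences, keeping the notation of Theorem
\ref{thm:main}. Let $\Sigma$ be a finite set of places of $k$, and let
$\A_k^\Sigma$ be the ring of adeles away from $\Sigma$. A variety $V$ satisfies
\emph{strong approximation with algebraic Brauer--Manin obstruction off $\Sigma$}
if $V(k)$ is dense in the image of $V(\A_k)^{\Br_1(V)}$ in $V(\A_k^\Sigma)$.

\begin{corollary}[{\cite[Corollary 1.8]{Wei16}}]
The variety $X$ satisfies strong approximation with algebraic Brauer--Manin
obstruction off $\Sigma$ as soon as every $S$-torsor over $X$ of extended type
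$\chi$ does.
\end{corollary}

\begin{proof}
Let $x\in X(\A_k)^{\Br_1(X)}$, and let $W\subset X(\A_k^\Sigma)$ be an open
neighbourhood of its image. Write $x=f(y)$ as in Theorem \ref{thm:main}. The open
set $f^{-1}(W)$ contains the image of $y$, hence a point $q\in Y(k)$. Then
$f(q)\in X(k)\cap W$.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.2]{CDX19}}]
Let $Y\to X$ be an $S$-torsor, with twists $f_\sigma:Y^\sigma\to X$. Then
$$X(\A_k)^{\Br(X)}=\bigcup_{[\sigma]\in H^1(k,S)}
f_\sigma\bigl(Y^\sigma(\A_k)^{\Br_1(Y^\sigma)+f_\sigma^*\Br(X)}\bigr).$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the extended type of $Y$, and note that a point
$y$ is orthogonal to $f_\sigma^*\Br(X)$ if and only if $f_\sigma(y)$ is orthogonal
to $\Br(X)$.
\end{proof}

\begin{thebibliography}{CDX19}

\bibitem[BCS08]{BCS08}
M. Borovoi, J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{The elementary obstruction and homogeneous spaces},
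Duke Math. J. \textbf{141} (2008), 321--364.

\bibitem[Cao18]{Cao18}
Y. Cao, \emph{Approximation forte pour les vari\'et\'es avec une action d'un
groupe lin\'eaire}, Compos. Math. \textbf{154} (2018), 773--819.

\bibitem[CDX19]{CDX19}
Y. Cao, C. Demarche and F. Xu, \emph{Comparing descent obstruction and
Brauer--Manin obstruction for open varieties},
Trans. Amer. Math. Soc. \textbf{371} (2019), 8625--8650.

\bibitem[CTS77]{CTS77}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les
tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[CTS87]{CTS87}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les
vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[Con12]{Con12}
B. Conrad, \emph{Weil and Grothendieck approaches to adelic points},
Enseign. Math. (2) \textbf{58} (2012), 61--97.

\bibitem[Har08]{Har08}
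D. Harari, \emph{Le d\'efaut d'approximation forte pour les groupes
alg\'ebriques commutatifs}, Algebra Number Theory \textbf{2} (2008), 595--611.

\bibitem[HS13]{HS13}
D. Harari and A. N. Skorobogatov, \emph{Descent theory for open varieties}, in:
Torsors, \'etale homotopy and applications to rational points, London Math. Soc.
Lecture Note Ser. \textbf{405}, Cambridge Univ. Press, 2013, 250--279. Numbering
as in arXiv:1012.1765.

\bibitem[HSz08]{HSz08}
D. Harari and T. Szamuely, \emph{Local-global principles for $1$-motives},
Duke Math. J. \textbf{143} (2008), 531--557.

\bibitem[Mil06]{Mil06}
J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[San81]{San81}
J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques
lin\'eaires sur un corps de nombres}, J. reine angew. Math. \textbf{327} (1981),
12--80.

\bibitem[Sko99]{Sko99}
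A. N. Skorobogatov, \emph{Beyond the Manin obstruction},
Invent. Math. \textbf{135} (1999), 399--424.

\bibitem[Tat67]{Tat67}
J. Tate, \emph{Global class field theory}, in: Algebraic number theory
(J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\bibitem[Wei16]{Wei16}
D. Wei, \emph{Open descent and strong approximation}, arXiv:1604.00610.

\end{thebibliography}

\end{document}
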